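\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ann}{\operatorname{ann}}

\begin{document}

\title[Non-topologizable Lie and Jordan rings]
{Every Lie ring of prime characteristic is a retract of a non-topologizable Lie ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct, in ZFC, infinite Lie rings and infinite Jordan rings whose only Hausdorff ring topology is discrete. In fact, every Lie ring of prime characteristic is a retract of such a Lie ring. Similar results hold for special Jordan rings and for associative rings with involution. This solves the topologization problem of Markov and Arnautov in these three classes. For associative rings without involution we reduce the problem to division rings, where it remains open. The examples are \emph{generalized Heisenberg rings} of invariant bilinear forms.
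\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A ring, not necessarily associative or unital, is \emph{topologizable} if it carries a non-discrete Hausdorff ring topology. Thus a ring is non-topologizable exactly when it is a minimal topological ring in its discrete topology.

The corresponding notion for groups goes back to Markov \cite{Mar}, who asked whether an infinite group can be non-topologizable. Examples were found by Shelah \cite{Sh} under the Continuum Hypothesis, and by Hesse \cite{He} and Olshanskii \cite{Ol} in ZFC. For later work see \cite{KOO, PR}.

For rings most of the known results are positive. Kiltinen \cite{Ki} topologized all infinite fields. Hochster and Kiltinen \cite{HK} and Arnautov \cite{A-comm} extended this to infinite commutative associative rings. Arnautov also proved that every countably infinite ring is topologizable \cite{A-count}, and he constructed an infinite non-associative ring which is not \cite{A-ex}. An account of the subject is given in \cite[Chapter 5]{AGM}. These results leave the problem open in the classical varieties of rings. Its best known case, which originates in Arnautov's work, is the following.

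\medskip
\noindent\textbf{Question A:} \emph{Is every infinite associative ring topologizable?}
\medskip

We know of no earlier answer in the Lie and Jordan cases either.

\medskip
\noindent\textbf{Question B:} \emph{Is every infinite Lie ring topologizable? Is every infinite Jordan ring topologizable?}
\medskip

We answer both parts of Question B negatively. A subring is a \emph{retract} if it is the image of an idempotent endomorphism. For rings with involution, homomorphisms are required to commute with the involution, and ring topologies are required to make it continuous.

\medskip
\noindent\textbf{Main Theorem:} \emph{Let $\mathcal C$ be the class of Lie algebras over $\F_p$, the class of special Jordan algebras over $\F_p$ with $p$ odd, or the class of associative $\F_p$-algebras with involution. Then every member of $\mathcal C$ is a retract of an infinite non-topologizable member of $\mathcal C$.}
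\medskip

A more precise version is Theorem \ref{t:main}. It gives examples of cardinality $\aleph_1$ and examples of arbitrarily large cardinality. For Lie and Jordan rings $\aleph_1$ is the least possible size, by \cite{A-count}. The construction also gives an associative ring with a subset which is closed in every Hausdorff ring topology but is not algebraic (Corollary \ref{c:markov}).

The involution in the third class cannot be dropped. In Theorem \ref{t:assoc} we prove the following.

\medskip
\noindent\textbf{Reduction Theorem:} \emph{An associative ring is non-topologizable if and only if it is the direct product of a finite ring and finitely many full matrix rings over non-topologizable division rings.}
\medskip

In particular, Question A has a positive answer for every ring which is not left Artinian. We do not settle Question A completely: it is now equivalent to its special case for division rings, which we leave open.

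The method for the Main Theorem comes from Megrelishvili \cite{Me95, Me08}, who showed in \cite{Me08} that every topological group is a retract of a minimal group. He represents the given group in an invariant bilinear form and lets it act on the generalized Heisenberg group of that form. The form is recovered by commutators, so it stays continuous in each coarser topology, and for a suitable form this determines the topology. We use the same scheme with products in place of commutators. His forms are real-valued pairings of Banach spaces. Ours take values in a finite field, and their rigidity comes from a coloring theorem of Todor\v cevi\'c \cite{To}.

Bilinear forms defined by such colorings were used by Shelah and Stepr\=ans \cite{SS} for extraspecial groups. Strong colorings were also used by Po\'or and Rinot \cite{PR}, together with small cancellation, to build non-topologizable groups. The new point here is to make the form invariant under a free algebra of operators, and to use these operators to place prescribed letters inside small elements.

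\section{Preliminaries: ring topologies and colorings}

A group topology on the additive group of a ring $R$ is a ring topology if and only if multiplication is continuous at $(0,0)$ and all the maps $x\mapsto rx$ and $x\mapsto xr$ are continuous at $0$. In a non-discrete Hausdorff ring topology every neighborhood of $0$ is infinite.

For an associative ring $R$ let $R^1=\Z\oplus R$ be the ring obtained by adjoining an identity. An \emph{ideal} is two-sided unless we say otherwise. For an ideal $J$ put
$$\ann(J)=\{r\in R:\ rJ=Jr=0\}.$$
This is an ideal. If $J$ is finite then $\ann(J)$ has finite index, because the additive group of $J$ has only finitely many endomorphisms. The additive subgroup generated by a set $X$ is denoted by $\langle X\rangle$. Recall that $R$ is \emph{semiprime} if it has no nonzero nilpotent ideal. Equivalently, $xRx\neq0$ for every $x\neq 0$.

The next lemma is a variant of the classical use of characters for topologization.

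\begin{lem}\label{l:filter}
Let $\mathcal V$ be a nonempty downward directed family of infinite additive subgroups of a ring $R$. Suppose that:
\begin{enumerate}
\item[(a)] $VV=0$ for every $V\in\mathcal V$;
\item[(b)] for every $r\in R$ and $V\in\mathcal V$ there is $V'\in\mathcal V$ with $rV'+V'r\subset V$.
\end{enumerate}
Then $R$ is topologizable. In particular, a ring with an infinite ideal of square zero is topologizable.
\end{lem}

\begin{proof}
Consider the Bohr topology of $(R,+)$, that is, the topology induced by all homomorphisms into the circle. It is Hausdorff, and it makes every additive endomorphism continuous. It is precompact, so no infinite subgroup is discrete in it.

Take the sets $V\cap W$, where $V\in\mathcal V$ and $W$ is a Bohr neighborhood of $0$. They form a base at $0$ of a non-discrete Hausdorff group topology. By (a) and (b) this is a ring topology.
\end{proof}

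We need one result from infinite combinatorics. As usual, $[X]^2$ is the set of two-element subsets of $X$.

\begin{thm}[Todor\v cevi\'c \cite{To}]\label{t:color}
Let $\mu$ be an infinite regular cardinal and $\kappa=\mu^+$. There is a map $[\kappa]^2\to\kappa$ whose restriction to $[X]^2$ is onto for every $X\subset\kappa$ of cardinality $\kappa$.
\end{thm}

Composing with a surjection, we may replace the set of colors by any nonempty set of cardinality at most $\kappa$.

\section{Generalized Heisenberg rings}\label{s:heis}

In Sections \ref{s:heis}--\ref{s:main} we write $k=\F_p$. Let $U$ be a unital associative $k$-algebra with an involution $*$, and let $\varphi:U\to k$ be a linear functional. The bilinear form $\omega(x,y)=\varphi(xy)$ is invariant:
$$\omega(xa,y)=\omega(x,ay)\qquad (x,a,y\in U).$$
This is the ring analogue of a co-birepresentation in the sense of \cite{Me08}.

\begin{defn}
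The \emph{generalized Heisenberg ring} $H(\varphi)$ is the vector space $U\times U\times U\times k$ with the product
\begin{equation}\label{e:prod}
(a,x,y,c)(a',x',y',c')=(aa',\ xa',\ ay',\ \varphi(xy')).
\end{equation}
\end{defn}

One may picture $(a,x,y,c)$ as the matrix
$$\begin{pmatrix}0&x&c\\0&a&y\\0&0&0\end{pmatrix}.$$
The invariance of $\omega$ makes $H(\varphi)$ associative. We derive two kinds of rings from it.

\medskip
\noindent\emph{Lie and Jordan rings.} Fix $\eps\in\{1,-1\}$. In any associative ring put
$$u\circ v=uv+\eps vu.$$
For $\eps=-1$ this is the Lie product. For $\eps=1$ and $p$ odd it is the Jordan product.

Let $B\subset U$ be a subspace closed under $\circ$ such that $a^*=\eps a$ for all $a\in B$. Write $[a,y,c]=(a,\eps y^*,y,c)$ and define
$$M_\eps(\varphi,B)=\{[a,y,c]:\ a\in B,\ y\in U,\ c\in k\}\subset H(\varphi).$$
For $a,a'\in B$ we have $\eps(ay'+\eps a'y)^*=y'^*a+\eps y^*a'$. Hence \eqref{e:prod} gives
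\begin{equation}\label{e:circ}
[a,y,c]\circ[a',y',c']=
[\,a\circ a',\ ay'+\eps a'y,\ \eps\varphi(y^*y')+\varphi(y'^*y)\,].
\end{equation}
So $M_\eps(\varphi,B)$ is closed under $\circ$. It is a Lie ring if $\eps=-1$, and a special Jordan ring if $\eps=1$ and $p$ is odd.

\medskip
\noindent\emph{Rings with involution.} Put $\psi(u)=\varphi(u)+\varphi(u^*)$. Since $\psi(u^*)=\psi(u)$, the formula
$$(a,x,y,c)^*=(a^*,y^*,x^*,c)$$
defines an involution of $H(\psi)$. For a $*$-invariant subalgebra $B\subset U$, not necessarily unital, define
$$M_*(\varphi,B)=\{(a,x,y,c)\in H(\psi):\ a\in B\}.$$
This is an associative ring with involution.

\medskip
The following property plays the role that strong dualities play in \cite{Me08}.

\begin{defn}\label{d:rigid}
Let $(t_\alpha)_{\alpha\in I}$ be a family in $U$. The functional $\varphi$ is \emph{rigid} with respect to this family if, for every family $(y_\alpha)_{\alpha\in I}$ of nonzero elements of $U$, there are $\alpha,\beta\in I$ such that
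$$\varphi(u_\alpha^*u_\beta)\neq0\quad\text{and}\quad\varphi(u_\beta^*u_\alpha)=0,
\qquad\text{where } u_\gamma=t_\gamma y_\gamma .$$
\end{defn}

\begin{prop}\label{p:rigid}
Let $\varphi$ be rigid with respect to $(t_\alpha)_{\alpha\in I}$. Suppose that $B$ is as in the corresponding construction above and contains every $t_\alpha$. Then:
\begin{enumerate}
\item $(M_\eps(\varphi,B),\circ)$ is non-topologizable;
\item $M_*(\varphi,B)$ is non-topologizable as a ring with involution.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases let $Z$ be the finite set of elements in which all coordinates except possibly the last are zero. Assume that the ring has a non-discrete Hausdorff ring topology.

(1) We first show that every neighborhood $W$ of $0$ contains an element $[0,y,c]$ with $y\neq0$. Let $e=[0,1,0]$. The set of $m\in W$ with $m\circ e\in W$ is a neighborhood of $0$. It is infinite, so it contains some $m=[a,y,c]\notin Z$. If $a=0$, take $m$. If $a\neq0$, take $m\circ e$, which has the form $[0,a,c']$ by \eqref{e:circ}.

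Since $Z$ is finite, there is a neighborhood $O$ of $0$ such that $m\circ m'\notin Z\setminus\{0\}$ for all $m,m'\in O$. Multiplication by $[t_\alpha,0,0]$ is continuous. So for each $\alpha\in I$ the previous paragraph gives $y_\alpha\neq0$ and $c_\alpha\in k$ with
$$[0,t_\alpha y_\alpha,0]=[t_\alpha,0,0]\circ[0,y_\alpha,c_\alpha]\in O.$$
Choose $\alpha,\beta$ as in Definition \ref{d:rigid}. Then
$$[0,u_\alpha,0]\circ[0,u_\beta,0]=[0,0,\eps\varphi(u_\alpha^*u_\beta)]\in Z\setminus\{0\}.$$
This contradicts the choice of $O$.

(2) Let $e=(0,0,1,0)$. Given a neighborhood $W$ of $0$, choose $m=(a,x,y,c)\notin Z$ such that $m$, $m^*$ and $me$ lie in $W$. One of these three elements has first coordinate zero and third coordinate nonzero. Indeed, take $me$ if $a\neq0$, take $m$ if $a=0$ and $y\neq0$, and take $m^*$ otherwise.

Choose a neighborhood $O$ of $0$ such that $m^*m'\notin Z\setminus\{0\}$ for all $m,m'\in O$. We have
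$$(t_\alpha,0,0,0)(0,x,y,c)=(0,0,t_\alpha y,0).$$
So, as in (1), there are $y_\alpha\neq0$ with $m_\alpha:=(0,0,t_\alpha y_\alpha,0)\in O$. For $\alpha,\beta$ as in Definition \ref{d:rigid} we get
$$m_\alpha^*m_\beta=(0,0,0,\varphi(u_\alpha^*u_\beta)+\varphi(u_\beta^*u_\alpha))\in Z\setminus\{0\},$$
a contradiction.
\end{proof}

\section{Rigid functionals on free products}\label{s:rigid}

Let $A$ be a nonzero unital associative $k$-algebra with involution. Let $\mu$ be an infinite regular cardinal with $|A|\le2^\mu$, and put $\kappa=\mu^+$. Consider the free product of unital $k$-algebras
$$U=A*_k k\langle t_\alpha:\alpha<\kappa\rangle .$$
Fix $\eps\in\{1,-1\}$ and extend the involution of $A$ to $U$ by $t_\alpha^*=\eps t_\alpha$.

The algebra $U$ is graded by the words in the letters $t_\alpha$. Namely, $U=\bigoplus_w U_w$, where for $w=t_{\alpha_1}\cdots t_{\alpha_n}$
$$U_w=At_{\alpha_1}A\cdots t_{\alpha_n}A\cong A^{\otimes(n+1)}.$$
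The involution maps $U_w$ onto $U_{\bar w}$, where $\bar w$ is the word $w$ read backwards. The \emph{support} of $y\in U$ is the finite set of words $w$ for which the component $y^{(w)}\in U_w$ is nonzero.

\begin{thm}\label{t:rigid}
There is a linear functional $\varphi:U\to k$ which is rigid with respect to $(t_\alpha)_{\alpha<\kappa}$.
\end{thm}

\begin{proof}
We have $\dim U\le 2^\mu=\dim k^\mu$, so $U$ embeds linearly in $k^\mu$. Let $\Lambda$ consist of the scalar multiples of the coordinate functionals. Then $|\Lambda|\le\mu$, and for every nonzero $y\in U$ there is $\lambda\in\Lambda$ with $\lambda(y)=1$. Fix also a linear functional $\eta:A\to k$ with $\eta(1)=1$.

By Theorem \ref{t:color} there is a coloring
$$[\kappa]^2\to\Lambda\times\{1,2,\dots\},\qquad
\{\alpha,\beta\}\mapsto(\lambda_{\alpha\beta},n_{\alpha\beta}),$$
which takes all its values on $[X]^2$ whenever $|X|=\kappa$.

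A \emph{joint} of a word $w=t_{\alpha_1}\cdots t_{\alpha_n}$ is a position $i$ with $1\le i<n$. Its \emph{rank} is $n_{\alpha_i\alpha_{i+1}}$ if $\alpha_i\neq\alpha_{i+1}$, and $0$ otherwise. Reversing a word preserves the ranks of its joints. Call $w$ \emph{marked} if it has exactly one joint $i$ of maximal rank, and $\alpha_i<\alpha_{i+1}$ at this joint.

If $w$ is not marked, let $\varphi$ vanish on $U_w$. If $w$ is marked, cut it at its joint of maximal rank:
$$w=v\,t_\alpha t_\beta\,v',\qquad\alpha<\beta.$$
The map $x\otimes a\otimes y\mapsto xt_\alpha at_\beta y$ is a linear isomorphism from $U_v\otimes A\otimes U_{v'}$ onto $U_w$. So we may define $\varphi$ on $U_w$ by
\begin{equation}\label{e:phi}
\varphi(xt_\alpha at_\beta y)=\lambda_{\alpha\beta}(x^*)\,\eta(a)\,\lambda_{\alpha\beta}(y)
\qquad(x\in U_v,\ a\in A,\ y\in U_{v'}).
\end{equation}

Now let $(y_\alpha)_{\alpha<\kappa}$ be a family of nonzero elements of $U$. For each $\alpha$ choose $\lambda_\alpha\in\Lambda$ with $\lambda_\alpha(y_\alpha)=1$. Choose also a positive integer $n_\alpha$ which exceeds the ranks of all joints of all words $t_\alpha v$ with $v$ in the support of $y_\alpha$.

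There are at most $\mu$ possibilities for $(\lambda_\alpha,n_\alpha)$. Hence this pair has a constant value $(\lambda,n)$ on a set $X$ of cardinality $\kappa$. Pick $\alpha<\beta$ in $X$ with $(\lambda_{\alpha\beta},n_{\alpha\beta})=(\lambda,n)$.

Let $v$ and $v'$ lie in the supports of $y_\alpha$ and $y_\beta$ respectively. In the word $\bar v\,t_\alpha t_\beta\,v'$ the displayed joint has rank $n$, and every other joint has smaller rank. So this word is marked at the displayed joint. With $u_\gamma=t_\gamma y_\gamma$, formula \eqref{e:phi} gives
$$\varphi(u_\alpha^*u_\beta)=\eps\,\varphi(y_\alpha^*t_\alpha t_\beta y_\beta)
=\eps\sum_{v,v'}\lambda(y_\alpha^{(v)})\lambda(y_\beta^{(v')})
=\eps\,\lambda(y_\alpha)\lambda(y_\beta)=\eps\neq0.$$
The reversed words $\bar v'\,t_\beta t_\alpha\,v$ also have a unique joint of maximal rank, but there the letters are in decreasing order. These words are not marked, and so $\varphi(u_\beta^*u_\alpha)=0$.
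\end{proof}

\section{Proof of the main theorem and some consequences}\label{s:main}

\begin{thm}\label{t:main}
Let $\mathcal C$ be one of the following classes:
\begin{enumerate}
\item Lie algebras over $\F_p$;
\item special Jordan algebras over $\F_p$, where $p$ is odd;
\item associative $\F_p$-algebras with involution.
\end{enumerate}
Let $L\in\mathcal C$, and let $\mu$ be an infinite regular cardinal with $|L|\le2^\mu$. Then there are $M\in\mathcal C$ containing $L$ and a retraction $\pi:M\to L$ such that:
\begin{enumerate}
\item[(a)] $M$ and $\ker\pi$ are non-topologizable;
\item[(b)] $|M|=|\ker\pi|=\max\{|L|,\mu^+\}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Cases (1) and (2).} Put $\eps=-1$ in case (1) and $\eps=1$ in case (2). There is a nonzero unital associative $k$-algebra $A_0$ such that $L$ is a subalgebra of $(A_0,\circ)$. In case (1) this follows from the Poincar\'e--Birkhoff--Witt theorem. In case (2) it holds because $L$ is special. We may assume that $|A_0|\le\max\{|L|,\aleph_0\}$.

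Let $A=A_0\times A_0^{op}$, with the involution $(u,v)^*=(v,u)$. The map $g\mapsto(g,\eps g)$ is injective and preserves $\circ$. We use it to identify $L$ with a subspace of $A$. Then $g^*=\eps g$ for all $g\in L$.

Take $U$ and $\varphi$ from Section \ref{s:rigid}. Let $q:U\to A$ be the homomorphism which is the identity on $A$ and sends every $t_\alpha$ to $0$. Put
$$B=\{a\in U:\ a^*=\eps a,\ q(a)\in L\},\qquad B_0=B\cap\ker q.$$
Both subspaces are closed under $\circ$ and contain every $t_\alpha$.

Let $M=M_\eps(\varphi,B)$. By \eqref{e:circ}, the map $g\mapsto[g,0,0]$ embeds $L$ in $M$, and $\pi[a,y,c]=q(a)$ is a retraction onto $L$. Its kernel is $M_\eps(\varphi,B_0)$. Now (a) follows from Theorem \ref{t:rigid} and Proposition \ref{p:rigid}(1).

\emph{Case (3).} Let $A=k\oplus L$ be obtained by adjoining a self-adjoint identity, and let $\eps=1$. Define $U$, $\varphi$ and $q$ as before. Put $M=M_*(\varphi,q^{-1}(L))$ and $\pi(a,x,y,c)=q(a)$. The embedding $g\mapsto(g,0,0,0)$ and the retraction $\pi$ commute with the involutions. The kernel of $\pi$ is $M_*(\varphi,\ker q)$. So (a) follows from Proposition \ref{p:rigid}(2).

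In all three cases $|M|=|\ker\pi|=|U|=\max\{|L|,\mu^+\}$, which is (b).
\end{proof}

Applying the theorem to an algebra with zero multiplication, we obtain the answer to Question B.

\begin{cor}\label{c:card}
Let $\nu$ be a cardinal with $\mu<\nu\le2^\mu$ for some infinite regular $\mu$, for instance $\nu=\aleph_1$ or $\nu=2^{\aleph_0}$. There are non-topologizable Lie rings of cardinality $\nu$ in every prime characteristic. There are non-topologizable special Jordan rings of cardinality $\nu$ in every odd prime characteristic.
\end{cor}

Markov \cite{Mar} also asked whether every subset of a group which is closed in all Hausdorff group topologies is algebraic. We can answer the analogous question for associative rings. A subset of such a ring $R$ is \emph{algebraic} if it is an intersection of finite unions of sets $\{x\in R:f(x)=0\}$. Here $f(x)$ is a finite sum of expressions $r_0xr_1\cdots xr_n$ with $n\ge0$ and $r_i\in R^1$, whose constant term lies in $R$.

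\begin{cor}\label{c:markov}
There is an associative ring of cardinality $\aleph_1$ with a subset which is closed in every Hausdorff ring topology and is not algebraic.
\end{cor}

\begin{proof}
Apply Section \ref{s:rigid} with $A=k$, $\mu=\aleph_0$ and $\eps=1$. Let $R=H(\varphi)$, and consider the additive subgroup
$$\Delta=\{d(y):y\in U\},\qquad d(y)=(0,y^*,y,0).$$
Suppose that $\Delta$ is not discrete in some Hausdorff ring topology. Choose a neighborhood $O$ of $0$ such that no product of two elements of $O$ equals $(0,0,0,c)$ with $c\neq0$. Write $T_\alpha=(t_\alpha,0,0,0)$. For each $\alpha$ there is $y_\alpha\neq0$ such that $d(y_\alpha)T_\alpha$ and $T_\alpha d(y_\alpha)$ lie in $O$. But
$$\bigl(d(y_\alpha)T_\alpha\bigr)\bigl(T_\beta d(y_\beta)\bigr)=(0,0,0,\varphi(u_\alpha^*u_\beta)),$$
and rigidity gives a contradiction. So $\Delta$ is discrete, and hence closed, in every Hausdorff ring topology. Therefore $\Delta\setminus\{0\}$ is always closed.

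Suppose that $\Delta\setminus\{0\}$ is algebraic. Then it is covered by the zero sets of finitely many $f_1,\dots,f_s$ with $f_i(0)\neq0$. Choose linear functionals $\ell_i:R\to k$ with $\ell_i(f_i(0))=1$. On $\Delta$ the function $\prod_i\ell_i(f_i(x))$ is the characteristic function of $\{0\}$. On each finite-dimensional subspace it is a polynomial function, of degree bounded independently of the subspace. This is impossible, because the characteristic function of $\{0\}$ on $k^N$ has reduced form $\prod_{j=1}^N(1-x_j^{p-1})$, of degree $N(p-1)$.
\end{proof}

\begin{remark}
The ring $H(\varphi)$ in this proof is topologizable by Lemma \ref{l:filter}. Indeed, the elements $(0,0,y,c)$ form an infinite ideal of square zero. In the three constructions of Theorem \ref{t:main} this is prevented by tying together the two arguments of the form. The next section shows that associative multiplication alone cannot achieve the same effect.
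\end{remark}

\section{Associative rings: reduction to division rings}

In this section all rings are associative.

\begin{lem}\label{l:square}
Let $R$ be non-topologizable, and let $I$ be an ideal such that $I^2$ is finite. Then $I$ is finite.
\end{lem}

\begin{proof}
Put $A=\ann(I^2)$. Then $(AI)^2\subset AI^2=0$ and $(IA)^2\subset I^2A=0$. By Lemma \ref{l:filter} the ideal $J=AI+IA$ is finite. Since $A$ has finite index in $R$, there is a finite set $C\subset R^1$ with $R^1=\langle C\rangle+A$.

For $x\in I$, the ideal $(x)$ generated by $x$ lies in $\langle CxC\rangle+J$. So its additive group is finitely generated. If $(x)$ were infinite, the ideals $n(x)$, $n\ge1$, would be nonzero and would have zero intersection. They would then define a non-discrete Hausdorff ring topology. Hence $(x)$ is finite, and $(I,+)$ is a torsion group.

Suppose that $I$ is infinite. Then so is $I_0=I\cap\ann(J)$. Consider the biadditive map
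$$b:I_0\times I_0\to(I^2)^C,\qquad b(x,y)=(xcy)_{c\in C}.$$
Its target is a finite group, say of order $e$. If $b(x,y)=0$, then $xR^1y=0$, because $xAy\subset xJ=0$. In that case $(x)(y)=0$.

Choose $y_1,y_2,\ldots\in I_0$ recursively so that
$$y_n\notin\langle y_1,\dots,y_{n-1}\rangle,\qquad b(y_i,y_n)=b(y_n,y_i)=0\quad(i<n).$$
This is possible because the equations define a subgroup of finite index, while the excluded subgroup is finite. Passing to a subsequence, assume that $b(y_n,y_n)$ does not depend on $n$.

Put $x_m=y_{me+1}+\dots+y_{me+e}$. These elements are distinct, and $b(x_m,x_n)=0$ for all $m,n$, including $m=n$. They generate an infinite ideal of square zero, contrary to Lemma \ref{l:filter}.
\end{proof}

\begin{lem}\label{l:semiprime}
Let $R$ be non-topologizable. Then every finite ideal $J_0$ is contained in a finite ideal $J$ such that $R/J$ is semiprime. In particular, every nilpotent ideal of $R$ is finite.
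\end{lem}

\begin{proof}
Let $N$ be the sum of all finite nilpotent ideals. Each element of $N$ generates a finite nilpotent ideal. Suppose that $N$ is infinite. Since annihilators of finite ideals have finite index, we can choose finite nilpotent ideals $J_1,J_2,\dots$ with
$$J_n\subset\ann(J_1+\dots+J_{n-1}),\qquad J_n\not\subset J_1+\dots+J_{n-1}.$$
Their sum $P$ is infinite. The ideal $Z=P\cap\ann(P)$ has square zero, so it is finite. Thus $J_n\not\subset Z$ for infinitely many $n$.

For each such $n$ let $K_n$ be the last power of $J_n$ which is not contained in $Z$. Then $K_n^2\subset Z$, and $K_nK_m=0$ for $n\neq m$. By Lemma \ref{l:square} the ideal $\sum K_n$ is finite. Hence $K_n=K_m$ for some $n\neq m$. This ideal lies in $J_n\cap J_m$, so it annihilates every $J_i$ on both sides. Therefore $K_n\subset Z$, a contradiction.

So $N$ is finite and nilpotent. If $I$ is an ideal with $I^2\subset N$, then $I$ is nilpotent, and it is finite by Lemma \ref{l:square}. Hence $I\subset N$, and $R/N$ is semiprime.

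Put $J=J_0+N$. By Lemma \ref{l:factor} of the appendix, $J/N$ is a direct factor of $R/N$. The complementary factor is isomorphic to $R/J$, so $R/J$ is semiprime.
\end{proof}

Recall that the \emph{left socle} of $R$ is the sum of its minimal left ideals. It is an ideal. The proof of the next lemma uses the classical finite topology given by an action on modules.

\begin{lem}\label{l:socle}
Let $R$ be non-topologizable. Then the left socle of $R$ has finite length as a left module, and it meets every nonzero left ideal nontrivially. The same holds on the right.
\end{lem}

\begin{proof}
For each nonzero $x\in R$ choose a left ideal $L_x$ of $R^1$ which is maximal among those not containing $x$. The module $E_x=R^1/L_x$ has a smallest nonzero submodule, and $xE_x\neq0$.

For a finite subset $F$ of the disjoint union of the modules $E_x$ put
$$V_F=\{r\in R:\ rm=0\text{ for all }m\in F\}.$$
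These are left ideals with zero intersection, and $V_{rF}\,r\subset V_F$ for every $r\in R$. So they form a base at $0$ of a Hausdorff ring topology. This topology is discrete, and hence $V_F=0$ for some $F$.

Thus the left module $R$ embeds in a finite direct sum of modules $E_x$. The socle of such a sum has finite length and meets every nonzero submodule nontrivially. Both properties pass to submodules.
\end{proof}

The next proposition excludes infinite examples of Heisenberg type, in which a finite ideal detects every nonzero element.

\begin{prop}\label{p:essential}
Let $R$ be non-topologizable. Suppose that a finite ideal $J$ has nonzero intersection with every nonzero left ideal and every nonzero right ideal. Then $R$ is finite.
\end{prop}

\begin{proof}
By Lemma \ref{l:semiprime} we may enlarge $J$ so that $R/J$ is semiprime. Then
\begin{equation}\label{e:sp}
x\notin J\quad\Longrightarrow\quad xRx\not\subset J.
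\end{equation}
Put $A=\ann(J)$. Choose a finite set $C\subset R^1$ with $1\in C$ and $R^1=\langle C\rangle+A$. Assume that $R$ is infinite. We will construct a family as in Lemma \ref{l:filter}.

\medskip
\noindent\textbf{Assertion 1:} \emph{Let $x\in R\setminus J$, and let $F\subset A$ be finite. Then there is $x'\in xR^1\setminus J$ with $Fx'\subset J$. Likewise, there is $x''\in R^1x\setminus J$ with $x''F\subset J$.}

\smallskip
Let $f\in F$ and suppose that $fx\notin J$. The right ideal $fxR^1$ is nonzero, so $0\neq fxr\in J$ for some $r\in R^1$. Since $fJ=0$, we have $xr\notin J$. Replace $x$ by $xr$ and proceed to the next element of $F$. The inclusions already obtained persist because $J$ is an ideal. The second statement is symmetric.

\medskip
\noindent\textbf{Assertion 2:} \emph{There is $b\in A\setminus J$ with $bCCb\subset J$.}

\smallskip
The ideal $A$ is infinite, so there is $a\in A\setminus J$. Assertion 1, applied to the finite set $aCC$, gives $x\in aR^1\setminus J$ with $aCCx\subset J$. By \eqref{e:sp} we have $xsx\notin J$ for some $s\in R$. Since $x\in aR^1$, the element $b=xsa$ is not in $J$. It lies in $A$, and $bCCb=xs(aCCx)sa\subset J$.

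\medskip
Fix such an element $b$. For each finite $F\subset A$ define
$$U_F=\{u\in bR^1b:\ Fu\cup uF\subset J\},\qquad
V_F=(J\cap A)+\langle CU_FC\rangle .$$
The subgroups $V_F$ lie in $A$, and they decrease as $F$ grows.

\medskip
\noindent\textbf{Assertion 3:} \emph{The family $(V_F)$ satisfies conditions} (a) \emph{and} (b) \emph{of Lemma \ref{l:filter}.}

\smallskip
The ideal $J\cap A$ annihilates $A$ on both sides. For $u,u'\in U_F$ we have
$$uCCu'\subset bR^1(bCCb)R^1b\subset bJb=0.$$
Hence $V_FV_F=0$.

Let $r\in R$. For each $c\in C$ choose $a_c,a'_c\in A$ with $rc-a_c\in\langle C\rangle$ and $cr-a'_c\in\langle C\rangle$. Let $F'$ consist of $F$ and all the elements $a_c,a'_c$. For $u\in U_{F'}$ and $c,c'\in C$ we have $a_cuc'\in J\cap A$, and so
$$r\,cuc'\in\langle CuC\rangle+a_cuc'\subset V_F.$$
In the same way $cuc'\,r\in V_F$. Since $J\cap A$ is an ideal, it follows that $rV_{F'}+V_{F'}r\subset V_F$.

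\medskip
\noindent\textbf{Assertion 4:} \emph{Every $V_F$ is infinite.}

\smallskip
We first show that $U_F\not\subset J$. By Assertion 1 choose $x\in bR^1\setminus J$ with $Fx\subset J$. By \eqref{e:sp} there is $s$ with $xsx\notin J$. Then $y=xsb$ is not in $J$. Moreover $y\in bR^1b$ and $Fy\subset J$.

Using Assertion 1 again, choose $y'=ry\notin J$, where $r\in R^1$, with $y'F\subset J$. By \eqref{e:sp} there is $s'$ with $y's'y'\notin J$. Put $u=ys'y'$. Then $u\in U_F$, and $u\notin J$ because $ru=y's'y'$.

Now suppose that some member of the family is finite, and take $V_F$ of least cardinality. Since the family is downward directed, $V_F$ is contained in every member. By Assertion 3 it is then an ideal of square zero. As $R/J$ is semiprime, $V_F\subset J$. This is impossible because $U_F\subset V_F$.

\medskip
By Assertions 3 and 4 and Lemma \ref{l:filter}, the ring $R$ is topologizable, a contradiction.
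\end{proof}

\begin{thm}\label{t:assoc}
An associative ring $R$ is non-topologizable if and only if
$$R\cong R_0\times M_{n_1}(D_1)\times\dots\times M_{n_s}(D_s),$$
where $s\ge0$, the ring $R_0$ is finite, and $D_1,\dots,D_s$ are infinite non-topologizable division rings.
\end{thm}

\begin{proof}
Suppose that $R$ has this form and carries a Hausdorff ring topology. Let $e_{ij}$ be the matrix units of one factor $M_n(D)$. The subring $e_{11}Re_{11}\cong D$ is discrete. So each continuous additive map $x\mapsto e_{1i}xe_{j1}$ has open kernel. The intersection of these kernels, over all matrix factors and all $i,j$, is the finite ring $R_0$. Hence the topology is discrete.

Conversely, let $R$ be non-topologizable, and let $T$ be the sum of its infinite minimal left ideals. If $L$ is a minimal left ideal and $r\in R$, then $Lr$ is zero or is isomorphic to $L$. So $T$ is an ideal. It has finite length by Lemma \ref{l:socle}. Every nonzero left ideal inside $T$ is infinite. By Lemma \ref{l:semiprime}, $T$ therefore contains no nonzero nilpotent ideal of $R$.

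By Lemma \ref{l:factor} we have $R=R_0\times T$, where $T$ is a finite product of matrix rings over division rings $D_i$. Each $D_i$ is infinite because the minimal left ideals of $T$ are infinite. A direct factor of a non-topologizable ring is non-topologizable, and a ring topology on $D_i$ induces one on $M_{n_i}(D_i)$. So $R_0$ and all the $D_i$ are non-topologizable.

The ring $R_0$ has no infinite minimal left ideal. It has no infinite minimal right ideal either. Otherwise the right-hand version of the preceding argument would split off from $R_0$ a matrix ring over an infinite division ring, and such a ring has infinite minimal left ideals.

By Lemma \ref{l:socle} both socles of $R_0$ are therefore finite, and their sum satisfies the hypothesis of Proposition \ref{p:essential}. Hence $R_0$ is finite.
\end{proof}

\begin{cor}
An infinite associative ring is topologizable in each of the following cases:
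\begin{enumerate}
\item it is not left Artinian, or it is not right Artinian;
\item its Jacobson radical is infinite;
\item it satisfies a monic polynomial identity.
\end{enumerate}
\end{cor}

\begin{proof}
Cases (1) and (2) are immediate from Theorem \ref{t:assoc}. In case (3) it suffices to treat an infinite division ring $D$ with such an identity. By Kaplansky's theorem \cite{Ka}, $D$ has finite dimension over its center $K$, so $K$ is infinite. By \cite{Ki} every infinite field has a non-discrete Hausdorff ring topology. The corresponding product topology on $D\cong K^n$ is a ring topology.
\end{proof}

By Theorem \ref{t:assoc}, what remains of Question A is exactly the first question below. The second concerns the Lie case, where our construction depends on the finiteness of the field in which the form takes its values.

\begin{question}
Does every infinite division ring admit a non-discrete Hausdorff ring topology?
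\end{question}

\begin{question}
Is there a nonzero Lie algebra over $\mathbb Q$ which is non-topologizable as a Lie ring?
\end{question}

\section{Appendix}

The following fact is standard. We include a proof because our rings need not have an identity.

\begin{lem}\label{l:factor}
Let $T$ be an ideal of an associative ring $R$. Suppose that $T$ has finite length as a left $R^1$-module and contains no nonzero nilpotent ideal of $R$. Then $T$ is a direct factor of $R$, and $T$ is a finite product of full matrix rings over division rings.
\end{lem}

\begin{proof}
A nilpotent one-sided ideal generates a nilpotent ideal. So $T$ contains no nonzero nilpotent one-sided ideal of $R$.

Every minimal left ideal $L\subset T$ contains a nonzero idempotent. Indeed, $L^2\neq0$, so $La=L$ for some $a\in L$, and then $\{x\in L:xa=0\}=0$. Choose $f\in L$ with $fa=a$. Then $(f^2-f)a=0$, so $f^2=f\neq0$.

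Choose an idempotent $e\in T$, possibly zero, for which the left ideal $T_e=\{t\in T:te=0\}$ has least length. Suppose that $T_e\neq0$. Then $T_e$ contains a nonzero idempotent $f$, and $fe=0$. The element $e'=e+f-ef$ is an idempotent with $e'e=e$ and $fe'=f$. Hence $T_{e'}\subsetneq T_e$, a contradiction.

So $T_e=0$, which gives $te=t$ for all $t\in T$. The right ideal $\{t-et:t\in T\}$ is annihilated on the left by $T$. It has square zero, and so it vanishes. Thus $e$ is an identity of $T$.

For $r\in R$ we now have $re=ere=er$. Hence $e$ is central, and $T=Re$ is a direct factor. The ring $T$ is unital, semiprime and left Artinian, and the Wedderburn--Artin theorem completes the proof.
\end{proof}

\end{document}
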